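# Shortcuts trap evolutionary activity in the Bak–Sneppen model on small-world networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that shortcuts attract the activity of the Bak–Sneppen model on a ring. In the stationary state, the mutation frequency falls at least as a power of the distance from the nearest shortcut, uniformly in the size of the network and the number of shortcuts. A single long shortcut reduces the mean stasis time at its ends from order $n$ to $O(n^{1-\sigma})$. Finitely many shortcuts at one site localize the dynamics, and the stasis time there stays bounded as $n\to\infty$. On the nearest-neighbor ring three suffice, and typical sites then have stasis times of order at least $n^{1.13}$.

---

Punctuated equilibrium [1] pictures the history of a species as long stasis broken by short episodes of change. It also raises the question of why some populations change so much faster than others. The coevolution model of Bak and Sneppen [2] produces stasis and bursts from one extremal rule. On a regular lattice, however, symmetry forces all species to evolve at the same mean rate.

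Kulkarni, Almaas and Stroud [3] simulated the model on the small-world networks of Watts and Strogatz [4]. They ranked sites by "connectance," a decreasing function of the summed distance to all other sites. With 2000 sites and one percent of the bonds rewired, the best connected site was about forty times as active as the worst connected one. Simulations at one size cannot show whether this contrast is a bounded factor or a change of scaling.

The rigorous theory has mostly concerned thresholds. Meester and Znamenski [5] gave a graphical construction of avalanches, and Hénard [6] recently used it to identify the stationary barrier distribution on $\mathbb Z^d$. He also bounded critical avalanche tails for the one-sided chain [7]. For general graphs there are threshold and survival criteria [8], mean-field calculations [9], and a solvable local variant [10]. Boundary scaling has been studied in related models [11], and simulations show anomalous behavior of the contact process at junctions of chains [12]. We know of no theorem on how the activity of the original model is shared among the sites of a small world.

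This Letter gives such a theorem. The contrast grows at least as a power of the distance between shortcuts, and a bounded number of shortcuts can confine the activity to a bounded region.

We first fix the model. Each site of a finite connected network carries a barrier. At each step the site with the lowest barrier *mutates*: every site of its closed neighborhood receives a new independent barrier. Only the order of barriers matters, so we draw them from the unit exponential law. Let $a(x)$ be the stationary probability that $x$ mutates, and write $a(U)=\sum_{x\in U}a(x)$. The mean stasis time of $x$, that is, the mean interval between changes of its barrier, is $\tau(x)=1/a(\mathcal N(x))$, where $\mathcal N(x)$ is the closed neighborhood.

Our networks start from a ring of $n$ sites, each joined to its $2k$ nearest neighbors. On this ring $\tau=n/(2k+1)$. As in Ref. [13], shortcuts are added and no bond is removed. A *junction of order $q$* is a hub with shortcuts to $q$ other sites, so an ordinary shortcut has $q=1$. These $q+1$ sites are its *terminals*, and the least ring distance between two of them is its *span*. A *stretch* is an arc $I=\{1,\dots,\ell-1\}$ whose sites carry no shortcuts and whose ends $0$ and $\ell$ are terminals. We write $\partial I$ for the ring sites outside $I$ that are adjacent to it.

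**Theorem.** *For all $k,q\ge1$ there is $\sigma_{k,q}>0$ with the following property. Let $0<\sigma<\sigma_{k,q}$ and $A\ge1$. Suppose that each end of a stretch $I$ belongs to a junction of order $q$ and span at least $\ell/A$. Then, whatever other shortcuts are present,*
$$a(y)\le C\,r^{-\sigma}a(\partial I),\qquad y\in I,\quad r=\min(y,\ell-y),\tag{1}$$
*where $C$ depends only on $k,q,\sigma,A$. For each $k$ we have $\sigma_{k,q}\to\infty$ as $q\to\infty$. For $q\ge3$,*
$$\sigma_{1,q}\ge\tfrac14\left(\sqrt{16q+9}-3\right)>1.13 .$$

In particular, $\tau(y)\ge c\,r^\sigma\min\{\tau(0),\tau(\ell)\}$.

**Corollary.** *Let $0<\sigma<\sigma_{k,q}$ and $\delta>0$. The constants below depend only on $k,q,\sigma,\delta$.*

*(a) If the ring has just one junction, of order $q$ and span at least $\delta n$, then some terminal has $\tau\le Cn^{1-\sigma}$ if $\sigma<1$, and $\tau\le C$ if $\sigma>1$.*

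*(b) Place any number $\nu\ge1$ of junctions of order $q$ independently and uniformly. With probability at least $1-\delta$, (1) holds in every stretch. On this event, if $\sigma>1$, the mutating site lies at ring distance at least $r$ from all terminals with probability at most $Cr^{1-\sigma}$.*

The proof uses avalanches at levels approaching the threshold of the plain chain. We show that these have a single length scale $\xi$, and that a junction amplifies activity arriving from scale $\xi$ by a power of $\xi$. We then sum over scales. Constants $c,C>0$ may change from line to line, and never depend on the level or the network.

A *$b$-avalanche* from $x$ starts with a mutation of $x$ while all barriers exceed $b$, and stops when they all exceed $b$ again. Let $R_x$ be the set of sites it refreshes. Put $K_b(x,y)=P(y\in R_x)$, and let $G_b(x,y)$ be its mean number of mutations at $y$.

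We use two standard consequences of the exponential law's lack of memory [5,6]; the second goes back to Maslov [14].

- Given the past mutating sites and their barriers, the present barriers are independent, each equal to a known threshold plus a unit exponential.
- As $b$ increases, every $v\in R_x$ appends, at rate one, an independent $b$-avalanche from $v$.

With a prime denoting $d/db$, the second fact gives
$$K'(x,y)=\sum_vP(v\in R_x,\ y\notin R_x)K(v,y),\qquad G'=KG,\quad G_0=\mathrm{Id}.\tag{2}$$
Using the same nested clocks on two networks shows that adding bonds can only increase $K$ and $G$.

Let $\mu_b(x)$ be the stationary probability that $x$ mutates with a barrier above $b$. Such steps cut the trajectory into $b$-avalanches, so
$$a=\mu_bG_b,\qquad \mu_b'=-\mu_bK_b .\tag{3}$$
The second identity follows by differentiating the first, since $G_b$ is invertible.

We now consider the infinite chain with $2k$ neighbors per site. Write $R_0=[-\lambda,\rho]$ and $\kappa(r)=K(0,r)=P(\rho\ge|r|)$. For $w\ge0$ define
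$$T(w)=E(\rho-w)_+=\sum_{r>w}\kappa(r),\qquad m=T(0),\qquad\chi=E|R_0|=2m+1 .$$
The function $T$ is convex and nonincreasing.

A ring avalanche follows the projection of a chain avalanche until the whole ring is covered. Hence $K(x,y)\ge\kappa(x-y)$ in each of our networks. On plain rings, (2) gives $\chi'\le\chi^2$ for the mean range. Letting $n\to\infty$, we see that $b_c=\sup\{b:\chi<\infty\}$ is positive and that $\chi\ge1/(b_c-b)$. All levels below are smaller than $b_c$. There $\kappa'\le\kappa*\kappa$, and induction with the truncated weights $\min(|r|,N)^p$ shows that every moment $m_p=\sum_{r\ge1}r^p\kappa(r)$ is finite.

An avalanche appended at $s$ increases $(\rho-w)_+$ by $T(\max(\rho,w)-s)$ on average. Therefore
$$T'(w)=E\sum_{s=-\lambda}^{\rho}T(\max(\rho,w)-s),$$
and we claim that
$$\sum_{s\le w}\kappa(s)T(w-s)\ \le\ T'(w)\ \le\ \sum_{s=0}^w\kappa(s)T(w-s)+mT(w).\tag{4}$$
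For the lower bound, the random sum is at least $\sum_{s=-\lambda}^{\min(\rho,w)}T(w-s)$. For the upper bound, it is at most
$$\sum_{s=0}^{\min(\rho,w)}T(w-s)+\sum_{s=w+1}^{\rho}T(s)+\sum_{s=1}^{\lambda}T(w+s).$$
Since $\sum_{s>w}\kappa(s)T(s)\le T(w)^2/2$, the last two sums have means at most $T(w)^2/2$ and $(m-T(w))T(w)+T(w)^2/2$. This proves (4).

Three consequences follow, by pairing $\pm s$ and using convexity, by setting $w=0$, and by summing over $w$:
$$T'\ge(\chi-2T)T,\qquad m^2/2\le m'\le m^2+m,\qquad m_1'\le\chi m_1.\tag{5}$$
In particular $b_c\le2$. We measure levels by $t=\int_0^bm$, which increases to infinity, and write a dot for $d/dt$.

The chain's Green function $g(x)=G(0,x)$ solves $g'=\kappa*g$. Its total mass is the mean duration $D=\exp\int_0^b\chi=e^{2t+b}$. Let $S\ge1$ have law $\kappa(r)/m$, a variable also used in Ref. [7], and put $\xi=ES=m_1/m$. We have $m\ge e^{t/2}$ by (5), and $\xi\ge m/2$ because $\kappa\le1$. Together with (5), this gives
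$$\xi\le CD/m,\qquad D\le C\xi^4,\qquad \xi(t+s)\le e^{3s}\xi(t).\tag{6}$$

**Lemma 1.** *(i) $ES^p\le C_p\xi^p$ for every $p$, and $\xi(t+s)\ge ce^{\alpha s}\xi(t)$ for some $\alpha>0$.*

*(ii) If $t\ge1$ and $0\le r\le B\xi$, then $\kappa(r)\ge c_Bm/\xi$ and $T(r)\ge c_Bm$.*

*(iii) $\sum_x|x|^pg(x)\le C_pD\xi^p$ and $\max g\le CD\xi^{-1}\log(2\xi)$.*

*Proof.* Put $u(w)=P(S>w)=T(w)/m$. From (5), and from the terms $w<s\le2w$ in the lower bound (4) for $T'(2w)$,
$$\dot u(w)\ge u(w)[1-2u(w)],\qquad \dot u(2w)\ge u(w)^2-3u(2w).\tag{7}$$
Let $L(t)$ be the largest $w$ with $u(w)\ge1/4$. By (7), $L$ is nondecreasing and positive from some time $t_0$ on, and it then doubles within a bounded time. So $L(t+s)\ge\frac12e^{\alpha s}L(t)$ for $t\ge t_0$. For each $\eta>0$, the first inequality in (7) also gives $s_\eta\ge t_0$ such that $P(S>2L(t+s_\eta))\le\eta$ at every time $t$.

Let $z=(ES^p)^{1/p}$ with $p\ge2$. Expanding $\kappa'\le\kappa*\kappa$ binomially and using log-convexity of moments gives
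$$\dot z\le(6z+2^{p+1}\xi)/p.$$
By Cauchy–Schwarz, $\xi\le2L(t+s_\eta)+\sqrt\eta\,z$. For $p\ge24/\alpha$ and small enough $\eta$, we obtain $\dot z\le\alpha z/2+CL(t+s_\eta)$. Integrating, and then using $L\le4\xi$ and (6),
$$\xi(t)\le z(t)\le CL(t+s_\eta)\le C\xi(t).$$
This proves (i).

In (ii), bounded $t$ is immediate because $\kappa(r)>0$. For large $t$, the Paley–Zygmund inequality and (i) give $u(w)\ge c$ at time $t-1$, for some $w\ge c\xi(t)$. Apply (7) on a bounded number of successive subintervals of $[t-1,t]$, doubling $w$ on each. Then $P(S>B\xi)\ge c_B$ at time $t$. By Markov's inequality, half of this probability lies below $C_B\xi$. Since $\kappa$ is nonincreasing, (ii) follows.

For (iii), $g/D$ is a compound Poisson law whose $p$th cumulant is at most $2\int_0^tES^p\,dt\le C_p\xi^p$. This gives the moments. The jumps of this law can be generated as uniform points of $[-r,r]$, at rate $(2r+1)P(\rho=r)$. Let $r_*$ be the largest $r$ used, or zero if there is none. Then
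$$P(r_*\le w)\le\exp\Big(-2\int_0^bT(w)\Big)\le C(w+1)/\xi .$$
To see the last step, note that $[\log(m_1/T(w))]'\le2T(w)$ by (5), while $m_1/T(w)\ge\xi$. At the first time $t\ge1$ with $\xi\ge w+1$, part (ii) gives $m_1/T(w)\le C(w+1)$. Before that time the bound is trivial. Conditioning on $r_*$ and summing by parts now gives $g(x)/D\le E(2r_*+1)^{-1}\le C\xi^{-1}\log(2\xi)$. ∎

The next bound limits the influence of the rest of a network on a stretch, even when the rest is supercritical. It is analogous to the Simon–Lieb inequality [15].

**Lemma 2.** *Let $I$ be a segment of the chain, attached to the rest of a finite network only by chain bonds. For $y\in I$ and any $x$,*
$$G(x,y)\le\mathbf 1_I(x)\,g(y-x)+\sum_{z\in\partial I}G(x,z)\,g(y-z).$$

*Proof.* For barriers $F$ on $I$, let $\Psi(F)$ be the mean number of mutations at $y$ when $I$ evolves alone until its barriers all exceed $b$. Let $\bar\Psi(Y)$ be its average when $F$ equals thresholds $Y\in[0,\infty]^I$ plus independent unit exponentials. Raising the level from $0$ to $b$ gives
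$$\bar\Psi(Y)=\int_0^b\sum_vP(v\in\Gamma_s^Y)\,G^I_s(v,y)\,ds .$$
Here $G^I\le g$ is the Green function of $I$ alone. The set $\Gamma^Y_s$ contains $v$ from level $Y_v$ onward, and each of its members adds the range of an independent avalanche at rate one. With common clocks, $\Gamma^{Y\wedge Y'}=\Gamma^Y\cup\Gamma^{Y'}$. Hence $\bar\Psi(Y\wedge Y')\le\bar\Psi(Y)+\bar\Psi(Y')$.

During the network avalanche, follow $\Psi$ plus the number of mutations already made at $y$, giving untouched sites the threshold $\infty$. An initial mutation at $x\in I$ contributes $G^I(x,y)$ on average. Later mutations in $I$ have mean increment zero, and mutations outside $I\cup\partial I$ change nothing. A mutation at $z\in\partial I$ replaces the current thresholds $Y$ by $Y\wedge Y^z$, where $Y^z$ is zero on $\mathcal N(z)\cap I$ and infinite elsewhere. Its mean increment is at most
$$\bar\Psi(Y^z)\le\int_0^b(\kappa*g)(y-z)\,ds=g(y-z).$$
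The function $\Psi$ is bounded and vanishes when the avalanche stops, and the mean duration is finite. Summing the increments proves the lemma. ∎

We turn to an isolated junction $\mathcal J$. It consists of $q+1$ copies of the chain, with the origin of one copy joined to the origins of the others. We identify a site with its coordinate in its own copy. An avalanche from $x$ is a chain avalanche until the origin of its copy mutates, which has probability at most $\kappa(x)$. Thus
$$0\le K(x,y)-\kappa(x-y)\mathbf 1_{\{x,y\text{ in the same copy}\}}\le\kappa(x).\tag{8}$$
Column sums of $K$ are therefore at most $(q+2)\chi$, and those of $G$ are at most $D^{q+2}$. Apply Lemma 2 to each half-chain and use Lemma 1(iii). For $N\ge k$ and $|x|\le N$, this gives
$$P(\text{the avalanche from }x\text{ mutates some }|y|\ge2N)\le C_pD^{q+3}(\xi/N)^p.\tag{9}$$
These upper bounds hold uniformly on finite truncations of $\mathcal J$. They justify passing to $\mathcal J$ itself and using (2) there.

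For $k\ge2$, a shortcut is a narrower passage than the chain. We show that this costs only a constant factor.

**Lemma 3.** *Let $\mathcal C$ and $\mathcal C'$ be copies with adjacent origins. For $y\in\mathcal C'$,*
$$V(y):=\sum_{x\in\mathcal C}K(x,y)\ge c_kT(|y|+k),\qquad c_k=\frac2{(k+1)(2k+1)} .$$

*Proof.* By translation, $V(0)$ is at least the mean number of distinct mutating sites in a chain avalanche. So $V(0)\ge\chi/(2k+1)\ge(k+1)c_km$, which settles $y=0$.

By reflection it remains to treat $y=w\ge1$. In (2), use $P(v\in R_x,w\notin R_x)\ge[K(x,v)-K(x,w)]_+$ and sum over $x\in\mathcal C$. Keep the sites $v\in\mathcal C$ and the sites $0\le v<w$ of $\mathcal C'$:
$$\begin{aligned}V'(w)&\ge[\chi-V(w)]V(w)+\sum_{v=0}^{w-1}\kappa(w-v)[V(v)-V(w)]\\&=\sum_{s=0}^{w-1}\kappa(s)V(w-s)+\kappa(w)V(0)+[m+T(w)-V(w)]V(w).\end{aligned}$$
The function $\psi(w)=c_kT(w+k)$ vanishes at $b=0$ and is at most $T(w)$. By (4),
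$$\psi'(w)\le\sum_{s=0}^{w-1}\kappa(s)\psi(w-s)+\kappa(w)(k+1)c_km+m\psi(w).$$
Thus $\psi$ is a subsolution. Scalar comparison and induction on $w$ give $V\ge\psi$. ∎

Fix any origin $o$ of $\mathcal J$. Put $f(x)=G(x,o)$, $M=\sum f$, and $M_p=\sum|x|^pf(x)$. By (2) and (8),
$$\chi M\le M'\le(q+2)\chi M,\qquad M_p'\le\chi M_p+C_p\sum_{i<p}m_{p-i}M_i,$$
where $M_0=M$. Induction on $p$ and Lemma 1(i) yield
$$M_p\le C_p\xi^pM.\tag{10}$$
On the plain chain $M=D$. The central estimate says that a junction gains a power of $\xi$ over this.

**Lemma 4.** *The bound $M\ge cD\xi^{\,j}$ holds*

*(a) for some $j>0$, for every $k$ and $q$;*

*(b) for any given $j\ge1$, once $q\ge q_0(k,j)$;*

*(c) for $k=1$, whenever $j\ge1$ and $2j^2+3j\le2q$.*

*Proof.* (a) By (10), half the mass of $f$ lies at $|y|\le C\xi$. For $t\ge1$, Lemmas 3 and 1(ii) show that the column sums of $K$ there are at least $\chi+cm$. Elsewhere they are at least $\chi$. Hence $M'\ge(\chi+cm/2)M$ and $M\ge cDe^{ct}$. Now use $\xi\le Ce^{3t}$.

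For (b) and (c), we construct a function $0<\phi\le Cm^j$ such that, for $t\ge1$,
$$\phi'(y)+\sum_x\phi(x)K(x,y)\ge[(j+1)\chi-C]\,\phi(y).\tag{11}$$
Since $b\le2$, this implies $\sum\phi f\ge cD^{j+1}$. Then $M\ge cD(D/m)^j\ge cD\xi^j$ by (6).

(b) Write $T_y=T(|y|+k)$, and first take $\phi(y)=T_y^{\,j}$. By (5), $\phi'\ge j(\chi-2T_y)\phi$. Pairing the sites $y\pm s$ for $s\le|y|$ and using convexity, the copy containing $y$ contributes at least $(\chi-2T_y-2k)\phi(y)$ to the sum in (11).

An adjacent copy has total weight $\sum_xK(x,y)\ge c_kT_y$. By (8), its sites with $T_x<c_kT_y/8$ have total weight at most $c_kT_y/4+2(k+1)$. This copy therefore contributes at least $(\gamma T_y-C)\phi(y)$, where $\gamma=(c_k/2)(c_k/8)^j$ is independent of $q$.

Now multiply $\phi$ by $\sqrt q$ on the hub's copy. For every $y$, the adjacent copies together contribute at least $\sqrt q\,(\gamma T_y-C)\phi(y)$. So (11) holds when $\gamma\sqrt q\ge2j+2$.

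(c) Take $\phi(y)=T(|y|)^j$, and let $y\ge0$. For $k=1$, any two sites of $\mathcal J$ lie on a doubly infinite path. Hence $K(x,y)\ge\kappa(|x|+y+2)$ when $x$ is in another copy. Treat the displacements $|s|\le y$ by convexity as before, and retain those with $|s|\ge y+3$, both in (4) and in the sum over $x$. The left side of (11) is then at least
$$(j+1)[\chi-2T(y)]\phi(y)+\sum_{s\ge y+3}\kappa(s)\Big[\phi(s+y)+(2q+1)\phi(s-y)+jT(s)^{j-1}T(s+y)\Big].$$
Monotonicity gives $\phi(s-y)\ge\phi(s)$, and convexity gives $\phi(s+y)+\phi(s-y)\ge2\phi(s)$. The tangent to $v\mapsto v^j$ at $T(s)$, together with the convexity of $T$, gives
$$\phi(s-y)+jT(s)^{j-1}T(s+y)\ge(1+j)\phi(s).$$
The large bracket is therefore at least $(2q+2+j)\phi(s)$.

Since $\kappa(s)=T(s-1)-T(s)\le1$, comparison with $\int_0^{T(y)}v^jdv$ yields
$$\sum_{s\ge y+3}\kappa(s)\phi(s)\ge\Big[\frac{T(y)}{j+1}-3\Big]\phi(y).$$
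Thus (11) holds if $2q+2+j\ge2(j+1)^2$, which is the stated condition. ∎

We define $\sigma_{k,q}$ as the supremum of the exponents $j$ for which $M\ge cD\xi^j$ at every origin. Lemma 4 gives all the properties of $\sigma_{k,q}$ asserted in the Theorem. We next transfer the gain to a finite network.

**Lemma 5.** *Let $0$ be a terminal of a junction of order $q$ and span $\Lambda$. Let $\sigma<\sigma_{k,q}$ and $B\ge1$. If $t\ge1$ and $\xi\le B\Lambda$, then $G(w,0)\ge cD\xi^{\sigma-1}$ for every $w$ within ring distance $\xi$ of $0$.*

*Proof.* For bounded $t$, use $G_b(w,0)\ge b^d/d!$, where $d$ is the graph distance. For large $t$, choose an admissible exponent $j>\sigma$, and let $o$ be the origin of $\mathcal J$ corresponding to $0$.

First, the copy containing $o$ carries mass at least $cM$ of $f$. Indeed, some copy does so at time $t-2$. By (10), half of that mass lies within $C\xi$ of its origin. Since $f$ increases with the level, Lemmas 3 and 1(ii) give each adjacent copy mass at least $cM$ one time unit later. Meanwhile $M$ grows by a bounded factor. A second such step reaches every copy.

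Put $N=\lfloor\xi(t)/(8B)\rfloor$. The sites of $\mathcal J$ with $|x|\le3N$ form a subgraph of the network. For $|x|,|y|\le N$, the network kernel is therefore at least the kernel of $\mathcal J$ minus the probability in (9).

Up to time $t^-=(1-\varepsilon)t$ we have $\xi/N\le Ce^{-\alpha\varepsilon t}$, while $N,\chi,D,M$ are all $e^{O(t)}$. By (9) and (10), both the kernel error and $\sum_{|y|>N}f(y)$ are $O(e^{-pt})$ for every $p$. By (2), the deficit
$$\Delta=\sum_{|x|\le N}[f(x)-G(x,0)]_+,$$
with $G$ now the network's Green function, satisfies $\Delta'\le(q+2)\chi\Delta+O(e^{-pt})$. Hence $\Delta=o(1)$ at time $t^-$.

At that time, the ring sites within distance $N$ of $0$ therefore satisfy
$$\sum_xG(x,0)\ge cD(t^-)\xi(t^-)^j\ge cD(t)\xi(t)^\sigma,$$
provided $\varepsilon$ is small. For these sites, Lemma 1(ii) gives $K(w,x)\ge\kappa(w-x)\ge cm/\xi$ throughout $[t-1,t]$. Integrating $G'=KG$ over this interval finishes the proof. ∎

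*Proof of the Theorem.* The span at either end is at most $n-\ell$. So if $n-\ell<2k$, then $n$ is bounded, and the finitely many possible networks can be absorbed into $C$. Otherwise Lemma 2 applies to $I$.

Choose $\sigma'<\sigma_{k,q}$ and $\varepsilon>0$ with $(1-\varepsilon)\sigma'>\sigma$. A subscript $i$ will refer to the level $b_i$ at which $t=i$. Let $i_0$ be the largest integer $i\ge1$ with $\xi_i\le r^{1-\varepsilon}$, or $1$ if there is none. Let $i_1$ be the least $i\ge i_0$ with $\xi_i\ge\ell$. Then $\xi_{i_0}$ is comparable to $r^{1-\varepsilon}$, and $\xi_i\le C\ell$ for $i_0\le i\le i_1$. For these $i$, (3) and Lemma 5 give
$$\frac{D_i}{\xi_i}\sum_{w\in I,\ w\le\xi_i}\mu_{b_i}(w)\le C\xi_i^{-\sigma'}a(0).\tag{12}$$
The mirror inequality holds at the end $\ell$.

Define $h(b)=\sum_{x\in I}\mu_b(x)g_b(y-x)$. By Lemma 1(iii) and (6), $g(y-z)\le C_pr^{4-\varepsilon p}$ for $z\in\partial I$ at level $b_{i_0}$. Taking $p$ large, (3) and Lemma 2 give
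$$a(y)\le h(b_{i_0})+Cr^{-\sigma}a(\partial I).\tag{13}$$

An avalanche that covers $w\in I$ either stays inside $I$, where it is a chain avalanche, or covers one of the intervals $[1,w]$ and $[w,\ell-1]$. Let
$$Q^-(w)=\sum_x\mu(x)P([1,w]\subset R_x),$$
and define $Q^+$ in the same way for the other interval. In the derivative of $h$, the term from $g'=\kappa*g$ absorbs the avalanches that stay inside $I$. Thus
$$-h'\le\sum_{w\in I}[Q^-(w)+Q^+(w)]\,g(y-w).$$

The function $Q^-$ is nonincreasing in $w$. For $b\in[b_i,b_{i+1}]$ with $i_0\le i<i_1$, it follows that
$$\sum_{w\in I}Q^-(w)g(y-w)\le\Big(\max g+\frac D{\lfloor\xi_i\rfloor}\Big)\sum_{1\le w\le\xi_i}Q^-(w).$$
Also $Q^-(w)\le-\mu'(w)$ by (3). Integrate over $[b_i,b_{i+1}]$, apply Lemma 1(iii) and (12), and treat $Q^+$ likewise. This gives
$$h(b_i)-h(b_{i+1})\le C\xi_i^{-\sigma'}\log(2\xi_i)\,[a(0)+a(\ell)].$$
The same expression with $i=i_1$ bounds $h(b_{i_1})$ itself, since (12) then covers all of $I$. The $\xi_i$ grow geometrically, so summing gives $h(b_{i_0})\le Cr^{-\sigma}[a(0)+a(\ell)]$. With (13), this proves (1). ∎

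*Proof of the Corollary.* For (a), sum (1) over the stretches and use $a(\partial I)\le1/\tau(0)+1/\tau(\ell)$. Since $a$ has total mass one, we get $1\le C\sum_{r\le n}r^{-\sigma}\sum_z1/\tau(z)$, where $z$ runs over the terminals.

For (b), take $A$ to be an integer. A given junction has span $s$ with probability at most $C/n$. An adjoining stretch with $\ell>As$ requires that $As<n$, and that one of $2q+2$ arcs of $As$ sites avoid the other $\nu-1$ hubs. So the hypothesis of the Theorem fails somewhere with probability at most
$$\frac{C\nu}{n}\sum_{1\le s<n/A}(1-As/n)^{\nu-1}\le\frac CA.$$
This is below $\delta$ for large $A$. Each site belongs to at most $2k$ of the sets $\partial I$, so summing (1) gives the tail bound. ∎

We can now compare with Ref. [3] in the simplest small world, a nearest-neighbor ring with one shortcut of span at least $\delta n$. Take a site at distance $r\ge1$ from its nearer terminal. Its stretch and the shortcut form a cycle, on which this site and the terminal have the same summed distance. Each site of the other stretch is farther from it than from the terminal, by $r-1$ or $r$. The terminals therefore have maximal connectance, and any site of minimal connectance has $r\ge cn$. By (1), the ratio of their mean stasis times is at least $cn^\sigma$. In this network the contrast between best and worst connected sites is thus a change of scaling.

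In ecological terms, a few species that link distant parts of a food web can take over its evolutionary activity. When $\sigma_{k,q}>1$, all but a fraction $\epsilon$ of the mutations occur on at most $C_\epsilon\nu$ sites, however large $n$ is. The other species are slowed down. After one site of a nearest-neighbor ring is linked to three well-separated sites, a typical species waits at least of order $n^{1.13}$ steps between changes, compared with $n/3$ before.

Two limitations should be stated. Our comparison with the chain needs the ring to be intact, so it does not cover the rewiring used in Ref. [3]. For ordinary shortcuts we prove only that $\sigma_{k,1}>0$, and whether one shortcut already localizes the activity remains open.

To summarize, stationary activity in the Bak–Sneppen model decays at least algebraically with distance from the shortcuts of a small world. One shortcut changes the exponent of the stasis time at its ends, and a junction of sufficiently high finite order holds the activity at bounded distance.
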